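# MUSIC is optimal node by node, above and below the Rayleigh length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Fannjiang bounded the perturbation of the single-snapshot MUSIC function and asked how close its $s$ lowest local minima are to the true frequencies. This was later answered for frequencies about eight Rayleigh lengths apart. We answer it for all sets of subcritical local density, with no minimum separation. We bound the error of each frequency separately, with constants independent of the number of frequencies, the number of samples and the dynamic range, and we prove a matching lower bound for every such set. In particular, MUSIC attains the minimax super-resolution rates of Batenkov, Goldman and Yomdin. We also prove a stability theorem with absolute constants for completely arbitrary frequency sets.

## 1. Introduction

### Setting

Let $1\le s<n$. We observe
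$$y_m=\sum_{j=1}^s x_jz_j^m+\nu_m,\qquad |m|\le n-1,$$
with distinct nodes $z_j=e^{it_j}$, nonzero complex amplitudes $x_j$ and noise $\nu$. Write $S=\{z_1,\dots,z_s\}$ and
$$\phi(z)=n^{-1/2}(1,z,\dots,z^{n-1})^T,\qquad \Phi=[\phi(z_1)\cdots\phi(z_s)],\qquad X=\operatorname{diag}(x_jz_j^{1-n}).$$
The Hankel data matrix is
$$\hat H=(y_{p+q-n+1})_{p,q=0}^{n-1}=H+E,\qquad H=n\Phi X\Phi^T.$$
This is the setting of [1] with a square Hankel matrix. One Rayleigh length is $\pi/(n-1)$.

The *noise level* is any $\epsilon>0$ with $\|E\|\le n\epsilon$ in spectral norm. By the Schur test, this holds if $\|\nu\|_p\le n^{1/p}\epsilon$ for some $p\in[1,\infty]$, and in particular if $\|\nu\|_\infty\le\epsilon$.

Let $P$ be the orthogonal projection onto $(\operatorname{ran}\Phi)^\perp$. Let $\hat P$ project onto the orthogonal complement of the $s$ leading left singular vectors of $\hat H$. Put
$$R(z)=\|P\phi(z)\|,\qquad \hat R(z)=\|\hat P\phi(z)\|.$$
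A *local minimum* always means one of $t\mapsto\hat R(e^{it})$. MUSIC returns the $s$ lowest local minima. The *sharpness* at $t$ is $\frac{d^2}{dt^2}\log\hat R(e^{it})$, taken to be $+\infty$ at a zero of $\hat R$.

### Previous results

Let $\Delta$ be the minimum separation of the $t_j$, let $\mathrm{SRF}=1/(n\Delta)$, and assume in this summary that $\min|x_j|=1$.

* Liao and Fannjiang [1] bound $|\hat R-R|$, explicitly when $\Delta$ exceeds about $2\pi/n$. Under a nondegeneracy assumption and for sufficiently small noise, they find *some* local minimum near each $t_j$. They leave open the location of the $s$ lowest ones. Li and Liao [2] extend the bound on $|\hat R-R|$ to separated clumps.
* Fannjiang, Li and Liao [3] prove the optimal frequency error $O(\epsilon/n)$ for MUSIC when $\Delta\ge8\pi/n$. For Gaussian noise they obtain $O(\sigma\sqrt{\log n}/n^{3/2})$. Huber and Li [4] prove the same rates for Root-MUSIC, with at least the same separation.
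* Batenkov, Goldman and Yomdin [5] determine the minimax rates for one cluster of $\ell$ nodes together with isolated nodes, under bounded noise $\epsilon\le c\,\mathrm{SRF}^{1-2\ell}$. The frequency and amplitude errors are of order $\mathrm{SRF}^{2\ell-2}\epsilon/n$ and $\mathrm{SRF}^{2\ell-1}\epsilon$ in the cluster, and $\epsilon/n$ and $\epsilon$ outside it. Prony's method is optimal at fixed bandwidth [6]. Finding an algorithm that is provably optimal in $n$, $\Delta$ and $\epsilon$ together is listed as open in [3, §1.3].
* Huang and Liu [8, Theorem 2.1], improving [7], analyse ESPRIT for clumps of at most $\ell$ nodes at mutual distance above $10\pi\ell/(n-1)$. In our normalisation, their matching error is $O_\ell(s^2\,\mathrm{SRF}^{2\ell-2}\epsilon)$ when $\epsilon\le c_\ell\,\mathrm{SRF}^{2-2\ell}/s$. This has the optimal power of SRF, but exceeds the rate of [5] by a factor $s^2n$.

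### New results

Order the frequencies as $t_1<\dots<t_s<t_1+2\pi$ and set $t_{j+s}=t_j+2\pi$. For an integer $\ell\ge1$ and a real $\beta>1$, call $S$ **$(\ell,\beta)$-regular** if
$$t_{j+\ell}-t_j\ge 2\pi\beta\ell/n\quad\text{for all }j.$$
This is the weakened gap condition of [1]. It allows arbitrarily close nodes and clusters with several scales. Define
$$d_j=\min\Big(\frac1n,\ \min_{k\ne j}|z_j-z_k|\Big),\qquad \Pi_j=\prod_{k\ne j}\min(1,n|z_j-z_k|).$$
Given estimates $\hat z_j=e^{i\hat t_j}$ with matrix $\hat\Phi$, we estimate the amplitudes by a Hankel version of the estimator in [3]:
$$\hat x_j=n^{-1}\hat z_j^{\,n-1}\big(\hat\Phi^\dagger\hat H(\hat\Phi^\dagger)^T\big)_{jj}.$$

**Theorem 1 (MUSIC on regular sets).** There are $c,C,\kappa>0$, depending only on $\ell$ and $\beta$, such that the following holds for every $(\ell,\beta)$-regular $S$.

(a) Suppose that
$$\epsilon\le c\,\min_k\ nd_k\,|x_k|\,\Pi_k^2.\tag{1}$$
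Then the $s$ lowest local minima can be labelled so that, for every $j$,
$$|\hat t_j-t_j|\le\frac{C\epsilon}{n|x_j|\Pi_j^2},\qquad |\hat x_j-x_j|\le\frac{C\epsilon}{nd_j\Pi_j^2}.$$

(b) Suppose only that $\epsilon\le c\min_k|x_k|\Pi_k^2$. Then the set of local minima with $\hat R<\kappa$ is within Hausdorff distance $C\epsilon/(n\min_k|x_k|\Pi_k^2)$ of $\{t_j\}$.

**Theorem 2 (matching lower bound).** There are $c,c'>0$, depending only on $\ell$ and $\beta$, with the following property. Let $S$ be $(\ell,\beta)$-regular, let the $x_k$ be real, assume (1), and fix $j$. Then there is a signal $(t_k',x_k')_{k=1}^s$, with $|t'_k-t_k|\le d_k/4$ and $\frac12\le x_k'/x_k\le2$, whose noiseless samples differ from those of $(t_k,x_k)$ by at most $\epsilon$ each, and for which
$$|t_j'-t_j|\ge\frac{c'\epsilon}{n|x_j|\Pi_j^2}.$$

The two signals can produce the same noisy data, so every estimator errs by at least half this amount on one of them. Thus the frequency bound in Theorem 1(a) is optimal for each regular set, each node and each choice of the moduli $|x_k|$, in the worst case over phases. When equality holds in (1), some $t_j$ cannot be located to better than a fixed fraction of $d_j$. So (1) is also the correct threshold for resolving all nodes.

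Two special cases show the gain over earlier work.

* **Clusters.** In the model of [5], cluster nodes have $\Pi_j\asymp\mathrm{SRF}^{1-\ell}$ and $nd_j\asymp\mathrm{SRF}^{-1}$, while isolated nodes have $\Pi_j=nd_j=1$. Theorem 1(a) therefore gives all four minimax rates and settles the question in [3]. The clumps of [8] are $(\ell,5)$-regular, and under (1) we remove the factor $s^2n$. Part (b) does so in their larger noise range too, for the Hausdorff distance.
* **Separated nodes.** With $\ell=1$, the separation $8\pi/n$ of [3] drops to $2\pi\beta/n$ for any $\beta>1$. The value $\beta=1$ cannot be allowed. It admits $n$ equispaced nodes with equal amplitudes, whose samples are unchanged when the nodes are rotated.

For Gaussian noise, the bound for each frequency has no logarithmic factor.

**Corollary 3.** Let $S$ be $(\ell,\beta)$-regular and let the $\nu_m$ be independent centred circular complex Gaussians of variance $\sigma^2$. Suppose that (1) holds, for a suitable $c(\ell,\beta)$, with $\sigma n^{-1/2}\log n$ on the left. Then for each $j$ and $u\ge1$, with probability at least $1-e^{-u^2}-n^{-10}$,
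$$|\hat t_j-t_j|\le\frac{C(\ell,\beta)\,u\,\sigma}{n^{3/2}|x_j|\Pi_j^2}.$$

This rate is optimal too. Theorem 2 with $\epsilon=\sigma/(4\sqrt n)$ gives two data distributions with Kullback–Leibler divergence at most $1/8$.

Finally we drop all assumptions on $S$. Let
$$\rho_j=\operatorname{dist}\big(\phi(z_j),\operatorname{span}_{k\ne j}\phi(z_k)\big),\qquad \tau_j=\|P\phi'(z_j)\|,\qquad \eta_j=\frac{\epsilon}{|x_j|\rho_j\tau_j}.$$

**Theorem 4 (arbitrary sets).** There are absolute constants $c_0,r_0>0$ such that the following holds for every set of $s<n$ nodes.

(a) If $\eta_k\le c_0d_k/s$ for all $k$, then there are exactly $s$ local minima within distance $r_0/n$ of $S$. They are the $s$ sharpest local minima, and $|\hat t_j-t_j|\le2\eta_j$ for every $j$.

(b) Let the amplitudes be real and fix $j$. For all sufficiently small $\epsilon$ there is a signal with $s$ nodes, tending to the given one as $\epsilon\to0$, whose Hankel matrix satisfies $\|H'-H\|\le n\epsilon$ and for which $t_j'-t_j=\eta_j/(15n)$.

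So if minima are ranked by sharpness, MUSIC is within a factor $O(n)$ of the optimal small-noise error on every set, however ill-conditioned.

The proofs measure the perturbation *relative to $R(z)$* in a complex neighbourhood of the circle. This shows that $\log\hat R$ is strictly concave near $S$, except in one small well around each node. Concavity excludes spurious minima inside a cluster, where $R$ is too small for a uniform bound on $|\hat R-R|$ to help.

## 2. Polynomials with prescribed zeros

Sections 2 and 3 apply to arbitrary $S$. Give polynomials in $w$ the norm
$$\|f\|^2=\frac n{2\pi}\int_0^{2\pi}|f(e^{it})|^2dt.$$
Then $u\mapsto u^*\phi$ is an antilinear isometry from $\mathbb C^n$ onto the polynomials of degree less than $n$. For $A\subset\mathbb C$ with $|A|<n$, let $\mathcal N_A$ consist of those that vanish on $A$, and put
$$R_A(z)=\max\{|f(z)|:f\in\mathcal N_A,\ \|f\|=1\}=\operatorname{dist}(\phi(z),\operatorname{span}\phi(A)).$$
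Thus $R=R_S$ and $\rho_j=R_{S\setminus z_j}(z_j)$, while $\tau_j$ is the maximum of $|f'(z_j)|$ over unit vectors $f\in\mathcal N_S$. Testing with $\prod_{a\in A}(w-a)$ shows that $R_A>0$ off $A$ and that $\tau_j>0$. In particular, the nondegeneracy assumption of [1] always holds.

Let $b_k$ be the $k$th column of $(\Phi^\dagger)^T$ and let $L_k=b_k^T\phi$. Then $L_k(z_l)=\delta_{kl}$ and $L_k\perp\mathcal N_S$. Hence $\sum a_kL_k$ is the minimum-norm interpolant of the values $a_k$, and
$$\Big\|\sum a_kL_k\Big\|=\Big\|\sum a_kb_k\Big\|,\qquad \|L_k\|=\frac1{\rho_k},\qquad \phi=P\phi+\sum_kL_k\,\phi(z_k).\tag{2}$$

**Lemma 5.** If $\deg f<n$ and $f(a)=0$ for some $a\in\mathbb C$, then $\|f/(w-a)\|\le\frac n2\|f\|$.

*Proof.* The quotient $g$ has $n-1$ coefficients. The largest eigenvalue of the path graph on $n-1$ vertices is $2\cos(\pi/n)$, so $|\langle wg,g\rangle|\le\cos(\pi/n)\|g\|^2$. Therefore
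$$\|f\|^2\ge\big(1+|a|^2-2|a|\cos\tfrac\pi n\big)\|g\|^2\ge\sin^2\tfrac\pi n\,\|g\|^2\ge\tfrac4{n^2}\|g\|^2.\qquad\square$$

The next lemma combines a classical fact about kernel polynomials [9] with the division step of Hitt [10].

**Lemma 6.** Let $|z_0|=1$, $z_0\notin S$, and let $f_0\in\mathcal N_S$ be the unit vector with $f_0(z_0)=R(z_0)$. Then all zeros of $f_0$ lie on the unit circle, and $R(z)\le2|f_0(z)|$ for $|z-z_0|\le1/n$.

*Proof.* The orthogonal complement of $f_0$ in $\mathcal N_S$ consists of the elements vanishing at $z_0$. By Lemma 5, each unit vector $f\in\mathcal N_S$ can be written as $\lambda f_0+(w-z_0)g$, with $|\lambda|\le1$, $g\in\mathcal N_S$ and $\|g\|\le n/2$. Hence
$$R(z)\le|f_0(z)|+\tfrac n2|z-z_0|R(z),$$
which gives the inequality.

Let $\zeta\notin S$ be a zero of $f_0$. Put $h=f_0/(w-\zeta)\in\mathcal N_S$ and $\mu=\langle wh,h\rangle/\|h\|^2$, so that $|\mu|<1$. The relation $(w-\zeta)h\perp(w-z_0)h$ reads $\zeta(\bar z_0-\bar\mu)=-\bar z_0(z_0-\mu)$. Thus $|\zeta|=1$. $\square$

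**Lemma 7.** Let $A\subset S$ and $a\in S\setminus A$. On $\mathbb C\setminus S$ define
$$G(z)=\frac{R_{A\cup a}(z)}{|z-a|\,R_A(z)}.$$
Then $G\le n/2$ and $G(z)\le(1+\frac n2|z-z'|)\,G(z')$.

*Proof.* We have $R_A(a)R_{A\cup a}(z)=R_A(z)R_{A\cup z}(a)$. Indeed, the square of either side is the Gram determinant of the projections of $\phi(a)$ and $\phi(z)$ onto $\phi(A)^\perp$. Hence
$$R_A(a)G(z)=\max\{|g(a)|:\ g\in\mathcal N_A,\ \deg g\le n-2,\ \|(w-z)g\|\le1\}.$$
By Lemma 5, every such $g$ has $\|g\|\le n/2$, which gives the first claim. It follows that $\|(w-z')g\|\le1+\frac n2|z-z'|$, which gives the second. $\square$

Adding the points of $A\subset S$ one at a time, we obtain
$$R_A(z)\le\|\phi(z)\|\prod_{a\in A}\min\big(1,\tfrac n2|z-a|\big).\tag{3}$$
Next take $A=S\setminus z_k$ and $a=z_k$. Then $G(z)\to\tau_k/\rho_k$ as $z\to z_k$, and $|L_k|\le R_A/\rho_k$. So Lemma 7 gives, for $z\notin S$,
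$$\tau_k\le\frac n2\rho_k,\qquad \tau_k|L_k(z)|\le\omega_k(z)R(z),\qquad\text{where }\ \omega_k(z)=\frac1{|z-z_k|}+\frac n2.\tag{4}$$

Let $\Omega=\{z:\big||z|-1\big|\le1/n\}$. For $K\ge1$, call $S$ **$K$-tame** if:

* **(T1)** $\|\sum a_k\rho_kL_k\|^2\le K\sum|a_k|^2$ for all $a\in\mathbb C^s$;
* **(T2)** $\sum_k|\tau_kL_k(z)/\omega_k(z)|^2\le KR(z)^2$ for $z\in\Omega\setminus S$;
* **(T3)** $R(z)\le2\tau_j|z-z_j|$ whenever $|z-z_j|\le d_j/K$.

**Lemma 8.** Every $S$ is $3s$-tame.

*Proof.* (T1) follows from (2) and Cauchy–Schwarz, and (T2) follows from (4).

For (T3), write $R(z)=\|\phi(z)\|\prod_k|z-z_k|G_k(z)$, where each $G_k$ is a function from Lemma 7. Let $0<h=|z-z_j|\le d_j/(3s)$, and compare each factor of $R(z)/h$ with its limit at $z_j$. The ratio is at most $e^{nh}$ for $\|\phi\|$, at most $e^{h/d_j}$ for each $|z-z_k|$ with $k\neq j$, and at most $e^{nh/2}$ for each $G_k$. Since $n\le1/d_j$, we get $R(z)/h\le\tau_je^{3sh/(2d_j)}\le2\tau_j$. $\square$

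## 3. The local minima

In this section $S$ is $K$-tame and all constants, including those in $O(\cdot)$, are absolute.

By Weyl's inequality, $\|\hat P\hat H\|\le n\epsilon$, so $\|\hat PH\|\le2n\epsilon$. Since $Hb_k=nX_{kk}\phi(z_k)$, (2) and (T1) give
$$\|\hat P\phi(z_j)\|\le2\eta_j\tau_j,\qquad \|\hat P\Phi a\|\le2\sqrt K\Big(\sum_k|\eta_k\tau_ka_k|^2\Big)^{1/2}.\tag{5}$$

The projections $P$ and $\hat P$ have equal rank, so $\|\hat P-P\|=\|\hat P(I-P)\|=\|\hat PHH^\dagger\|$. Using $H^\dagger=n^{-1}(\Phi^\dagger)^TX^{-1}\Phi^\dagger$, (T1) and (4), we find
$$\|\hat P-P\|\le2n\epsilon\|H^\dagger\|\le2K\max_k\frac{\epsilon}{|x_k|\rho_k^2}\le Kn\max_k\eta_k.\tag{6}$$
The same bound holds for $\|\hat Q-Q\|$, where $Q$ and $\hat Q$ are the corresponding projections for the right singular vectors of $H$ and $\hat H$.

By (2),
$$\hat P\phi=\hat PP\phi+\Gamma,\qquad \Gamma(z)=\sum_kL_k(z)\hat P\phi(z_k).$$
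Bound the $j$th term by (4) and (5), and the sum of the others by (5) and (T2). For every $j$ and $z\in\Omega\setminus S$ this gives the relative bound
$$\|\Gamma(z)\|\le2\Big(\eta_j\omega_j(z)+K\max_{k\ne j}\eta_k\omega_k(z)\Big)R(z).\tag{7}$$

**Lemma 9.** There are constants $\mu_0\in(0,\frac14]$ and $C_1\ge1$ with the following property. Let $z_0=e^{it_0}$, $r=\operatorname{dist}(z_0,S)>0$ and $\varrho=\min(r,1/n)$. Suppose that $\|\hat P-P\|\le\frac14$ and that $\|\Gamma\|\le\mu_0R$ on the disc $|z-z_0|\le\varrho/2$. Then $\hat R(z_0)\ge R(z_0)/2$, and the sharpness at $t_0$ is at most
$$C_1n^2-\frac1{2r^2}.$$

*Proof.* Take $f_0$ from Lemma 6. The function $V_0=\hat PP\phi/f_0$ is bounded by $2$ on $|z-z_0|\le1/n$, so its singularities there are removable. Likewise $V_1=\Gamma/f_0$ is holomorphic and bounded by $2\mu_0$ on $|z-z_0|\le\varrho/2$.

Put $V(t)=(V_0+V_1)(e^{it})$, so that $\hat R(e^{it})=|f_0(e^{it})|\,\|V(t)\|$. Since $f_0(z_0)=R(z_0)$, we have $\|V(t_0)\|\ge\frac34-\mu_0\ge\frac12$. This is the first claim.

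At $t_0$, Cauchy's estimates give $\|V'\|=O(n+\mu_0/\varrho)$ and $\|V''\|=O(n^2+\mu_0/\varrho^2)$. Hence
$$(\log\|V\|)''\le\frac{\|V''\|}{\|V\|}+\frac{\|V'\|^2}{\|V\|^2}\le C_1\Big(n^2+\frac{\mu_0}{r^2}\Big),$$
with $C_1$ independent of $\mu_0$. The zeros $\zeta$ of $f_0$ lie on the circle and include $S$, so
$$\frac{d^2}{dt^2}\log|f_0(e^{it})|\Big|_{t_0}=-\sum_\zeta\frac1{|z_0-\zeta|^2}\le-\frac1{r^2}.$$
Add the two bounds and take $\mu_0\le1/(2C_1)$. $\square$

Put $r_0=1/(2\sqrt{C_1})$. If Lemma 9 applies at a point with $r\le r_0/n$, the sharpness there is negative, so that point is not a local minimum.

Define the unit vector $u_j=iz_jP\phi'(z_j)/\tau_j$ and the first-order error
$$\xi_j=\operatorname{Re}\frac{u_j^*Eb_j}{nX_{jj}\tau_j}.$$
Note that $|\xi_j|\le\eta_j$.

**Proposition 10.** There is a constant $\gamma_0>0$ such that, if $\gamma:=K\max_k\eta_k/d_k\le\gamma_0$, then there are distinct local minima $\hat t_1,\dots,\hat t_s$ with
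$$\hat t_j-t_j=\xi_j+O(\gamma\eta_j),\qquad|\hat t_j-t_j|\le2\eta_j\le r_0/n,\qquad\hat R(e^{i\hat t_j})\le\gamma.$$
Every other local minimum is farther than $r_0/n$ from $S$, satisfies $\hat R\ge R/2$, and is less sharp than every $\hat t_j$.

*Proof.* By (6), $\|\hat P-P\|\le\gamma$ and $\|\hat Q-Q\|\le\gamma$. Put $T=8/\mu_0$ and $I_j=[t_j-2T\eta_j,\,t_j+2T\eta_j]$. These arcs are disjoint if $\gamma_0$ is small.

*Outside the arcs.* Let $t_0\notin\bigcup I_k$, and let $z_j$ be a node nearest to $z_0=e^{it_0}$. Then $r=|z_0-z_j|\ge T\eta_j$. On the disc of Lemma 9 we have $\omega_j\le2/r+n/2$. For $k\ne j$ we have there
$$|z-z_k|\ge\tfrac12|z_0-z_k|\ge\tfrac14|z_j-z_k|\ge\tfrac14d_k,$$
so $\omega_k\le5/d_k$. By (7), $\|\Gamma\|\le(4/T+11\gamma)R\le\mu_0R$, and Lemma 9 applies. So any local minimum outside the arcs has $r>r_0/n$, satisfies $\hat R\ge R/2$, and has sharpness at most $C_1n^2$.

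*Inside $I_j$.* Put $h=d_j/(2K)$, so that $\eta_j/h\le2\gamma$. On the circle $|z-z_j|=h$, (T3) gives $R\le2\tau_jh$. On this circle also $\eta_j\omega_j\le\frac52\gamma$, and $\omega_k\le5/d_k$ for $k\ne j$. So (7) gives
$$\|\Gamma\|\le30\gamma\tau_jh,\qquad\|\hat P\phi\|=O(\tau_jh).$$
By Cauchy's estimates, $v(t)=\hat P\phi(e^{it})$ satisfies
$$v'(t_j)=\tau_j(u_j+O(\gamma)),\qquad\|v''(t)\|=O(\tau_j/h)\quad\text{for }|t-t_j|\le h/2.$$
This range of $t$ contains $I_j$ if $\gamma_0$ is small.

Since $b_j\in\operatorname{ran}\bar\Phi=\operatorname{ran}H^*$, we have $Qb_j=0$, so $\|\hat Qb_j\|\le\gamma/\rho_j$. The identity $\hat PHb_j=\hat P\hat H\hat Qb_j-\hat PEb_j$ now gives
$$v(t_j)=-\frac{PEb_j}{nX_{jj}}+O(\gamma\eta_j\tau_j).$$

For $|\theta|\le2T$, put $W(\theta)=v(t_j+\eta_j\theta)/(\eta_j\tau_j)$ and $q=\frac12\|W\|^2$. Then $\|W(0)\|\le2$ by (5), $W'(0)=u_j+O(\gamma)$, and $W''=O(\gamma)$. Hence
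$$q'(0)=-\xi_j/\eta_j+O(\gamma),\qquad q''=1+O(\gamma)\ \text{ on }[-2T,2T].$$
So $q$ has exactly one critical point. It is a minimum, located at $\xi_j/\eta_j+O(\gamma)$, and it defines $\hat t_j$. Moreover,
$$\hat R(e^{i\hat t_j})\le\hat R(z_j)\le2\eta_j\tau_j\le n\eta_j\le\gamma.$$
At this minimum $q\le2$, so the sharpness is $q''/(2q\eta_j^2)\ge n^2/(5\gamma^2)$. This exceeds $C_1n^2$ if $\gamma_0$ is small. $\square$

**Proof of Theorem 4(a).** Apply Lemma 8 and Proposition 10, with $c_0=\gamma_0/3$. $\square$

## 4. Regular sets are uniformly tame

From now on, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\ell$ and $\beta$. Differences of angles are measured on the circle.

Subsets of a regular set are regular. A disc of radius $1/n$ contains at most $\ell$ nodes of a regular set, and
$$\sum_k(1+n|t-t_k|)^{-2}\lesssim1.\tag{8}$$
Put $\Pi_A(z)=\prod_{a\in A}\min(1,n|z-a|)$. If $A$ is regular, at most $\ell$ of these factors differ from $1$.

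We use the following standard consequence of the Montgomery–Vaughan inequality [11]; see also [12]. If the angles $\theta_k$ are $\delta$-separated modulo $2\pi$, then
$$\sum_{p=0}^{m-1}\Big|\sum_ka_ke^{ip\theta_k}\Big|^2\ge\Big(m-\frac{2\pi}\delta\Big)\sum_k|a_k|^2.\tag{9}$$
The next construction multiplies polynomials adapted to separated subsets, as in [13], and two-term factors, as in [2].

**Lemma 11.** Let $A$ be $(\ell,\beta)$-regular or empty, and let $z=|z|e^{it_0}\in\Omega$. There is $f\in\mathcal N_A$ with
$$|f(e^{it})|\lesssim(1+n|t-t_0|)^{-2},\qquad|f(z)|\gtrsim\Pi_A(z).$$

*Proof.* If $n$ is bounded in terms of $\ell$ and $\beta$, take $f=\prod_{a\in A}(w-a)$. Otherwise put
$$\alpha=\frac{1-\beta^{-1}}2,\qquad\delta=\frac{2\pi\beta\ell}n,\qquad m=\Big\lceil\frac{(\beta^{-1}+\alpha)n}\ell\Big\rceil,\qquad N=\Big\lfloor\frac{\alpha n}{3\ell+2}\Big\rfloor\gtrsim n.$$

Discard fewer than $\ell$ points of $A$ so that the number remaining is divisible by $\ell$. Number the remaining points cyclically and split them by index modulo $\ell$. Each class is $\delta$-separated. From each class, also discard the at most two points at angular distance less than $\delta$ from $t_0$. At most $3\ell$ points are discarded in all.

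Apply (9) to each class together with $t_0$, noting that $m-2\pi/\delta\ge\alpha m$. We obtain a polynomial of degree less than $m$ that vanishes on the class, equals $1$ at $e^{it_0}$, and has coefficient vector of norm at most $(\alpha m)^{-1/2}$. It is therefore bounded by $\alpha^{-1/2}$ on the circle. Let $F$ be the product of these $\ell$ polynomials.

Exchanging a factor $w-\zeta$ with $1-\bar\zeta w$ does not change $|F|$ on the circle. So we may assume that, up to a constant, all factors of $F$ have the form $w-\zeta$ if $|z|\ge1$, and the form $1-\bar\zeta w$ if $|z|<1$, with $|\zeta|\le1$ in both cases. The modulus of each factor at $z$ is then at least $\min(1,|z|)$ times its modulus at $e^{it_0}$. Hence $|F(z)|\ge(1-1/n)^n\ge\frac14$.

For each discarded point $a$ there is an integer $1\le q_a\le N$ with
$$|(z/a)^{q_a}-1|\ge\tfrac12\min(1,N|z-a|).$$
Indeed, if $|(z/a)^q-1|<\frac12$ for all $1\le q\le N$, then $|\sum_{q=0}^{N-1}(z/a)^q|\ge N/2$, and $q_a=N$ works.

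Now set
$$f(w)=F(w)\,\Big(\frac1N\sum_{p=0}^{N-1}(we^{-it_0})^p\Big)^2\prod_{a\text{ discarded}}\big((w/a)^{q_a}-1\big).$$
Its degree is at most $\ell(m-1)+(3\ell+2)N<n$. The squared factor is at least $1/16$ at $z$, and it supplies the required decay on the circle. $\square$

This polynomial has $\|f\|\lesssim1$. Together with (3), it shows that for regular $S$ and $A\subset S$,
$$R_A\asymp\Pi_A\ \text{ on }\Omega,\qquad\rho_j\asymp\Pi_j,\qquad\tau_j\asymp n\Pi_j,\qquad\eta_j\asymp\frac\epsilon{n|x_j|\Pi_j^2}.\tag{10}$$
The estimate for $\tau_j$ follows by letting $z\to z_j$ in $R(z)/|z-z_j|$.

**Lemma 12.** An $(\ell,\beta)$-regular set is $K$-tame with $K\lesssim1$.

*Proof.* (T1). By Lemma 11 and (10), there are polynomials $h_k$ of degree less than $n$ with $h_k(z_l)=\rho_k\delta_{kl}$ and $|h_k(e^{it})|\lesssim(1+n|t-t_k|)^{-2}$. By (8) and Cauchy–Schwarz, $|\sum a_kh_k|^2\lesssim\sum|a_k|^2|h_k|$ on the circle. Integrating gives $\|\sum a_kh_k\|^2\lesssim\sum|a_k|^2$. The minimum-norm interpolant $\sum a_k\rho_kL_k$ has no larger norm.

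(T2). Let $J$ be the set of nodes within $1/n$ of $z$. By (4), they contribute at most $\ell R(z)^2$. For the other nodes use $\tau_k/\omega_k\le\rho_k$. Every combination of the $L_k$ with $z_k\notin J$ lies in $\mathcal N_J$. So (T1), duality and (10) give
$$\sum_{z_k\notin J}|\rho_kL_k(z)|^2\lesssim R_J(z)^2\asymp\Pi_J(z)^2=\Pi_S(z)^2\asymp R(z)^2.$$

(T3). On $|z-z_j|\le d_j$ we have $\Pi_S(z)\le2^\ell n|z-z_j|\Pi_j$. By (10), the vector polynomial $P\phi(z)/(z-z_j)$ has norm $\lesssim\tau_j$ on this disc. Its norm at the centre is $\tau_j$. By the Schwarz lemma, its norm is at most $2\tau_j$ on a concentric disc of radius $\gtrsim d_j$. $\square$

## 5. Proofs of Theorem 1 and Corollary 3

By (10), there is $\kappa=\kappa(\ell,\beta)>0$ such that
$$R(z)\ge2\kappa\quad\text{if }|z|=1\text{ and }\operatorname{dist}(z,S)>r_0/n.\tag{11}$$

**Theorem 1(a): frequencies.** By (1), (10) and Lemma 12, $\gamma\lesssim c$. Choose $c$ so that $\gamma<\min(\gamma_0,\kappa)$. The minima $\hat t_j$ of Proposition 10 have height at most $\gamma$. All others have height at least $\kappa$, by (11). So the $\hat t_j$ are the $s$ lowest, and their error bound follows from (10).

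**Theorem 1(a): amplitudes.** We have $|\hat t_k-t_k|\le2\eta_k\le2\gamma d_k$. For small $c$, the set $\hat S$ of estimated nodes is therefore $(\ell,\frac{1+\beta}2)$-regular, and its pairwise distances are within a factor $2$ of those of $S$. Define $\hat L_j$ and $\hat b_j$ from $\hat S$. By (10), $\|\hat L_j\|=\|\hat b_j\|\asymp1/\Pi_j$. By the definition of $\hat x_j$,
$$\hat x_j=\sum_kx_k(\hat z_j/z_k)^{n-1}\hat L_j(z_k)^2+n^{-1}\hat z_j^{\,n-1}\,\hat b_j^TE\hat b_j.$$
The last term has modulus $\lesssim\epsilon/\Pi_j^2\le\epsilon/(nd_j\Pi_j^2)$.

Put $A=\hat S\setminus\hat z_j$. On $|z-\hat z_j|\le d_j$ we have $|\hat L_j(z)|\lesssim\Pi_A(z)/\Pi_j\lesssim1$. The Schwarz lemma gives $|\hat L_j(z_j)-1|\lesssim\eta_j/d_j$. Also $|(\hat z_j/z_j)^{n-1}-1|\le2\eta_j/d_j$. So the term $k=j$ differs from $x_j$ by
$$\lesssim|x_j|\eta_j/d_j\asymp\epsilon/(nd_j\Pi_j^2).$$

For $k\ne j$, put $D_k(w)=n^{-1}\sum_{p=0}^{n-1}(w/z_k)^p$. Apply (3), with $2n$ in place of $n$, to the polynomial $\hat L_jD_k$. This gives
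$$|\hat L_j(z_k)|^2\le2\,\Pi_A(z_k)^2\,\|\hat L_jD_k\|^2.$$
By (8), $\sum_k|D_k|^2\lesssim1$ on the circle, so $\sum_k\|\hat L_jD_k\|^2\lesssim\Pi_j^{-2}$.

Let $m_{jk}=\min(1,n|z_j-z_k|)$. Then $\Pi_A(z_k)\lesssim n\eta_k\Pi_k/m_{jk}$ and $m_{jk}^2\ge n^2d_jd_k$. Since $n\eta_k|x_k|\Pi_k^2\asymp\epsilon$,
$$|x_k|\,\Pi_A(z_k)^2\lesssim\frac{\epsilon\,\eta_k}{nd_jd_k}\le\frac\epsilon{nd_j}.$$
Hence the terms $k\ne j$ total $\lesssim\epsilon/(nd_j\Pi_j^2)$. $\square$

**Theorem 1(b).** Put $\eta=\max_k\eta_k$, so that $n\eta\lesssim c$. We first choose a large $T'=T'(\ell,\beta)$ and then a small $c$.

Consider a point of the circle at distance $r\ge T'\eta$ from $S$. On the disc of Lemma 9, every $\omega_k$ is at most $2/r+n/2$. So (7) gives
$$\|\Gamma\|\le(8K/T'+2Kn\eta)R\le\mu_0R.$$
By (6), Lemma 9 applies. With (11), it shows that every local minimum with $\hat R<\kappa$ lies within $T'\eta$ of $S$.

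Conversely, fix $j$. For small $c$, regularity implies that one of the points $t=t_j+4pT'\eta$, $1\le p\le\ell+1$, is at angular distance at least $2T'\eta$ from every frequency. For this $t$ and all $k$,
$$|e^{it}-z_k|\ge T'\eta,\qquad|z_j-z_k|\le(4\ell+5)|e^{it}-z_k|.$$
Lemma 9 and (10) give $\hat R(e^{it})\gtrsim T'n\eta\,\Pi_j$, with a constant independent of $T'$. On the other hand, $\hat R(z_j)\le2\eta\tau_j\lesssim n\eta\,\Pi_j$ by (5).

For large $T'$ we thus have $\hat R(e^{it})>\hat R(z_j)$. The same argument works to the left of $t_j$. So there is a local minimum within $4(\ell+1)T'\eta$ of $t_j$, of height at most $\hat R(z_j)\le n\eta<\kappa$. $\square$

**Corollary 3.** We have $\|E\|\le\sup_t|\sum_m\nu_me^{imt}|$. By Bernstein's inequality, this supremum is at most twice the maximum over $8n$ equispaced points. A union bound gives $\|E\|\le n\epsilon$ with probability at least $1-n^{-10}$, where $\epsilon=C_2\sigma\sqrt{(\log n)/n}$ and $C_2$ is absolute.

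On this event, Theorem 1(a) and Proposition 10 apply with $\gamma\lesssim c/\sqrt{\log n}$. Hence
$$|\hat t_j-t_j-\xi_j|\lesssim\frac{\sigma}{n^{3/2}|x_j|\Pi_j^2}.$$
The variable $\xi_j$ is a centred Gaussian. The coefficients of $\nu$ in $u_j^*Eb_j$ form the convolution $\bar u_j*b_j$, whose Euclidean norm is at most $\|u_j\|_1\|b_j\|\le\sqrt n/\rho_j$. So the standard deviation of $\xi_j$ is at most
$$\frac\sigma{\sqrt n\,|x_j|\rho_j\tau_j}\asymp\frac\sigma{n^{3/2}|x_j|\Pi_j^2}.$$
The Gaussian tail bound completes the proof. $\square$

## 6. Lower bounds

**Proof of Theorem 2.** We use an explicit form of the moment-matching perturbation of [5]. Let $J=\{k:|t_k-t_j|\le1/n\}$, so that $|J|\le\ell$. For $k\in J$ put $\theta_k=n(t_k-t_j)\in[-1,1]$, and define
$$U(\theta)=\prod_{k\in J}(\theta-\theta_k),\qquad a_k=\frac\epsilon{x_kU'(\theta_k)^2},\qquad\Psi(\theta)=1-\sum_{k\in J}\frac{a_k}{\theta-\theta_k}.$$
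We have $|U'(\theta_k)|\ge\Pi_k$ and $|U'(\theta_j)|\asymp\Pi_j$. By (1), $|a_k|\le c\,nd_k$, and $nd_k\le|\theta_k-\theta_l|$ for $l\ne k$.

Take $c\le1/(8\ell)$. As $\theta$ runs from $\theta_k+a_k/2$ to $\theta_k+2a_k$, the quantity $1-a_k/(\theta-\theta_k)$ runs from $-1$ to $\frac12$. The other terms of $\Psi$ total at most $2\ell c\le\frac14$ in modulus. So $\Psi$ has a zero $\theta_k'$ in this interval. The intervals are disjoint, so the $\theta'_k$ are exactly the zeros of the monic polynomial $\tilde U=U\Psi$.

For $k\in J$ define
$$t'_k=t_j+\frac{\theta'_k}n,\qquad x'_k=\frac\epsilon{U(\theta'_k)\tilde U'(\theta'_k)}=\frac\epsilon{U(\theta'_k)^2\Psi'(\theta'_k)}.$$
Leave the other nodes and amplitudes unchanged. Then $|t'_k-t_k|\le d_k/4$, and
$$|t'_j-t_j|\ge\frac{|a_j|}{2n}\asymp\frac{\epsilon}{n|x_j|\Pi_j^2}.$$
The bounds on the $a_k$ also give
$$\frac{U(\theta_k')}{\theta_k'-\theta_k}=U'(\theta_k)(1+O(\ell c)),\qquad(\theta_k'-\theta_k)^2\Psi'(\theta_k')=a_k(1+O(\ell c)).$$
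Hence $x'_k/x_k\in[\frac12,2]$ for small $c$.

Finally, $\tilde U(\theta_k)=-a_kU'(\theta_k)$, so $\epsilon/(U'(\theta_k)\tilde U(\theta_k))=-x_k$. For any smooth $g$, the sum
$$\sum_{k\in J}\big(x'_kg(\theta'_k)-x_kg(\theta_k)\big)$$
is therefore $\epsilon$ times the divided difference of $g$ at the $2|J|$ zeros of $U\tilde U$. Take $g(\theta)=e^{im\theta/n}$ with $|m|<n$. By the Hermite–Genocchi formula, the sum has modulus at most $\epsilon/(2|J|-1)!\le\epsilon$. Up to the factor $e^{imt_j}$, it is the difference of the $m$th samples. $\square$

**Proof of Theorem 4(b).** Let $\mathcal T$ be the space of real trigonometric polynomials of degree less than $n$, with norm $\|p\|_1=\frac1{2\pi}\int|p|$. Let $\mathcal T_0$ be the subspace where $p(t_k)=0$ for all $k$ and $p'(t_k)=0$ for $k\ne j$. We claim that
$$|p'(t_j)|\le2e^2n^2\rho_j\tau_j\|p\|_1\qquad(p\in\mathcal T_0).\tag{12}$$

Assume $p'(t_j)\neq0$, and put $B=\prod_{k\ne j}(w-z_k)$. With $w=e^{it}$, write
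$$w^{n-1}p(t)=B^2(w-z_j)q,\qquad\deg q\le N:=2(n-s)-1.$$
Reflect the zeros of $q$ into the closed unit disc and multiply by a power of $w$ to make the degree equal to $N$. This preserves $|q|$ on the circle.

Let $q^*(w)=w^N\overline{q(1/\bar w)}$ and $q_1=(q+\alpha q^*)/2$, where $|\alpha|=1$ is chosen so that $q_1(z_j)=q(z_j)$. Then $|q_1|\le|q|$ on the circle. Moreover, $q_1$ has $N$ zeros on the circle. Indeed, if all zeros of $q$ lie there, then $q_1=q$. Otherwise $|q|<|q^*|$ in the open disc, so the self-inversive polynomial $q_1$ has no zeros in the disc, and hence has degree $N$ and no zeros outside it.

List the zeros of $(w-z_j)q_1$ in cyclic order and assign them alternately to two factors. This gives
$$B^2(w-z_j)q_1=fg,\qquad f\in\mathcal N_S,\quad g\in\mathcal N_{S\setminus z_j},$$
and we normalise so that $|f(0)|=|g(0)|$. Up to an additive constant, $\arg(f/g)$ in the disc is $\pm\pi$ times the harmonic measure of a union of alternate arcs. So $f/g$ maps the disc into a half-plane whose boundary passes through $0$. By the Schwarz–Pick lemma, $|f/g|^{\pm1}\le2n$ on $|w|=r:=1-1/n$. Therefore
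$$\frac{\|f\|^2}{e^2n}\le\frac1{2\pi}\int|f(re^{it})|^2dt\le\frac{2n}{2\pi}\int|(fg)(re^{it})|\,dt\le2n\|p\|_1,$$
and likewise for $g$. Since $|p'(t_j)|=|f'(z_j)g(z_j)|\le\tau_j\rho_j\|f\|\|g\|$, this proves (12).

By Hahn–Banach, the functional $p\mapsto p'(t_j)$ extends from $\mathcal T_0$ to a functional $\lambda$ on $\mathcal T$ with the same bound. By the definition of $\mathcal T_0$,
$$\lambda(p)=\sum_k\big(a_kp(t_k)+a_k'p'(t_k)\big),\qquad a_k,a'_k\in\mathbb R,\quad a_j'=1.$$
Its complex-linear extension has the same norm.

Consider the signals $x_k(h)=x_k+hx_ja_k$ and $t_k(h)=t_k+hx_ja_k'/x_k$. At $h=0$, the derivative of the $m$th sample is $x_j\lambda(e^{imt})$. For unit vectors $u,v$, the derivative $\dot H$ of the Hankel matrix thus satisfies
$$|u^*\dot Hv|=|x_j|\,\Big|\lambda\Big(e^{-i(n-1)t}\sum_{a=0}^{n-1}\bar u_ae^{iat}\sum_{b=0}^{n-1}v_be^{ibt}\Big)\Big|\le2e^2n^2|x_j|\rho_j\tau_j,$$
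by Cauchy–Schwarz. Take $h=\eta_j/(15n)$. Then $t_j(h)-t_j=h$, and
$$\|H(h)-H\|\le\tfrac{2e^2}{15}\,n\epsilon+o(\epsilon)\le n\epsilon$$
for all sufficiently small $\epsilon$. $\square$

## References

1. W. Liao, A. Fannjiang, *MUSIC for single-snapshot spectral estimation: stability and super-resolution*, Appl. Comput. Harmon. Anal. 40 (2016); arXiv:1404.1484.
2. W. Li, W. Liao, *Stable super-resolution limit and smallest singular value of restricted Fourier matrices*, Appl. Comput. Harmon. Anal. 51 (2021); arXiv:1709.03146.
3. A. Fannjiang, W. Li, W. Liao, *Optimality of Gradient-MUSIC for spectral estimation*, arXiv:2504.06842.
4. H. Huber, W. Li, *A sharp analysis of Root-MUSIC: locations of correct and extraneous roots*, arXiv:2606.04003.
5. D. Batenkov, G. Goldman, Y. Yomdin, *Super-resolution of near-colliding point sources*, Inf. Inference 10 (2021), 515–572.
6. R. Katz, N. Diab, D. Batenkov, *On the accuracy of Prony's method for recovery of exponential sums with closely spaced exponents*, arXiv:2302.05883.
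7. W. Li, W. Liao, A. Fannjiang, *Super-resolution limit of the ESPRIT algorithm*, IEEE Trans. Inform. Theory 66 (2020), 4593–4608.
8. W. Huang, P. Liu, *Stability analysis of single- and multi-snapshot ESPRIT*, arXiv:2611.13633.
9. G. Szegő, *Orthogonal Polynomials*, AMS Colloquium Publications 23, Chapter XI.
10. D. Hitt, *Invariant subspaces of $H^2$ of an annulus*, Pacific J. Math. 134 (1988), 101–120.
11. H. L. Montgomery, R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.
12. C. Aubel, H. Bölcskei, *Vandermonde matrices with nodes in the unit disk and the large sieve*, Appl. Comput. Harmon. Anal. 47 (2019).
13. V. I. Morgenshtern, E. J. Candès, *Super-resolution of positive sources: the discrete setup*, SIAM J. Imaging Sci. 9 (2016).
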